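\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\CB}{\mathcal B}
\newcommand{\CO}{\mathcal O}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{One residue controls the singular support of the IC sheaf on the space of quasimaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Let $V=\BC^n$, let $\CB$ be its complete flag variety, and let $C=\BP^1$.
The maps $C\to\CB$ of degree $\alpha$ form a smooth variety $\CQ_\alpha$.
It is open both in Drinfeld's space of quasimaps $\CQ^D_\alpha$ and in
Laumon's space of quasiflags $\CQ^L_\alpha$, and there is a resolution of
singularities $\pi\colon\CQ^L_\alpha\to\CQ^D_\alpha$. Finkelberg, Kuznetsov
and Mirkovi\'c \cite{FKM} proved that the intersection cohomology sheaf
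$IC_\alpha$ of $\CQ^D_\alpha$ has irreducible characteristic cycle. This note
gives a simpler proof of their theorem.

We keep the starting point of \cite{FKM}, which goes back to \cite{BFL}. At a
general point of each boundary stratum, one looks for a conormal covector whose
pullback vanishes nowhere on the fiber of $\pi$. In \cite{FKM} its existence
follows from a dimension count. The count uses factorization, the decomposition
of the fibers into pieces indexed by Kostant partitions, the dimensions of the
pieces, a torus action, and an estimate for the rank of $d\pi$ at the fixed
points. The smallness of $\pi$, proved in \cite{K}, is used as well.

Here we write the covector down. It is the differential of a contour integral
around one point where the quasimap degenerates. One formula for tangent vectors
and Cauchy's integral formula show that its pullback does not vanish. None of
the ingredients just listed is needed, and the smallness of $\pi$ comes out as a
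corollary.

The integral is a local form of the Whittaker function, the sum of residues
along the simple roots familiar from \cite{FGV}; see \cite{BDF} for its
expression on zastava spaces. Nadler and Taylor \cite{NT} use the differential
of the Whittaker function as a test covector for sheaves on
$\operatorname{Bun}_G$. We use no results of these three papers, and we have not
found the present argument in the literature. The recent irreducibility
criterion of \cite{GJL} requires smooth fibers, so it does not apply to $\pi$
(see \cite[2.8.2]{FKM}).

\section{Reduction of the main theorem}

\subsection{Notations}

\subsubsection{}\label{quasimaps}
Fix an $(n-1)$-tuple $\alpha=(a_1,\dots,a_{n-1})$ of nonnegative integers. Write
$S^k=H^0(C,\CO(k))$ for the binary forms of degree $k$, and put
$$\BP_\alpha=\prod_{p=1}^{n-1}\BP(S^{a_p}\otimes\Lambda^pV).$$
Given $\phi=([s_1],\dots,[s_{n-1}])\in\BP_\alpha$, factor $s_p=g_p\bar s_p$,
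where $g_p$ is a binary form and $\bar s_p$ has no zeros on $C$. The sections
$\bar s_p$ define a map $\bar\phi\colon C\to\prod_p\BP(\Lambda^pV)$. The
\emph{defect} of $\phi$ is the tuple $(\deg g_p)_p$.

Drinfeld's space $\CQ^D_\alpha\subset\BP_\alpha$ is the closed subvariety of
those $\phi$ for which $\bar\phi$ takes values in the Pl\"ucker image of $\CB$.
Its open subset $\CQ_\alpha$ consists of the points of defect zero. We call
$\CQ^D_\alpha\setminus\CQ_\alpha$ the \emph{boundary}.

\subsubsection{}\label{defect}
The multiplication map
$\BP(S^k)\times\BP(S^{a_p-k}\otimes\Lambda^pV)\to\BP(S^{a_p}\otimes\Lambda^pV)$
is proper. Its image is the locus $\deg g_p\ge k$, and it is bijective over the
locus $\deg g_p=k$. Therefore:

a) the defect is constant on a dense open subset of any irreducible subvariety
of $\BP_\alpha$;

b) among the points of a fixed defect, the sections $[\bar s_p]$ depend
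continuously on $\phi$ in the classical topology.

\subsubsection{}\label{laumon}
Put $\CV=V\otimes\CO_C$. Laumon's space $\CQ^L_\alpha$ parametrizes the chains
of subsheaves
$$E_1\subset\dots\subset E_{n-1}\subset E_n=\CV,\qquad
\operatorname{rk}E_p=p,\quad\deg E_p=-a_p\quad(p<n).$$
The map $\pi$ sends $E_\bullet$ to $([s_p])_p$, where $s_p$ is the inclusion
$\CO(-a_p)\cong\Lambda^pE_p\hookrightarrow\Lambda^p\CV$. In particular,
$s_p(x)\ne0$ exactly when the map of fibers $E_p|_x\to V$ is injective.

We use only the basic facts about these spaces (\cite[4.2]{La}; see also
\cite[\S1]{K}): $\CQ^L_\alpha$ is a smooth irreducible projective variety, $\pi$
maps it onto $\CQ^D_\alpha$, and $\pi$ is an isomorphism over $\CQ_\alpha$. We
set $d=\dim\CQ_\alpha$ and regard $\pi$ as a map to $\BP_\alpha$.

\subsection{}\label{main}
We view $IC_\alpha$ as a perverse sheaf on $\BP_\alpha$. The coefficients are
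$\BC$; extending scalars from $\mathbb Q$ changes neither singular supports nor
characteristic cycles.

\medskip\noindent
{\bf Theorem} (\cite{FKM}). {\em The singular support $SS(IC_\alpha)$ is the
irreducible variety $\overline{T^*_{\CQ_\alpha}\BP_\alpha}$. The characteristic
cycle of $IC_\alpha$ is this variety with multiplicity one.}

\subsection{Singular supports}\label{ss}
We need three textbook facts. Let $K$ be an algebraically constructible complex
on a smooth complex variety $M$.

a) $SS(K)$ is a closed conic Lagrangian subvariety of $T^*M$
\cite[8.5.5]{KS}. Hence each of its irreducible components is the closure of the
conormal bundle to the smooth locus of an irreducible closed subvariety
$Y\subset\operatorname{supp}K$. If $K$ is perverse, its characteristic cycle is
effective with support $SS(K)$.

b) Let $\varpi\colon A\to M$ be proper, with $A$ smooth. If
$(m,\xi)\in SS(R\varpi_*\BC_A)$, then $\xi\circ d_a\varpi=0$ for some
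$a\in\varpi^{-1}(m)$ \cite[5.4.4]{KS}.

c) If $P$ is a subquotient of a perverse cohomology sheaf of $K$, then
$SS(P)\subset SS(K)$. Indeed, the Riemann--Hilbert correspondence identifies
singular supports with characteristic varieties \cite[11.3.3]{KS}, and the
characteristic variety of a complex of $D$-modules contains that of every
subquotient of its cohomology.

\subsection{The residue function}\label{residue}
Let $\phi=([s_p])_p$ be a boundary point. Choose a coordinate $z$ on $C$ such
that $s_p(0)=0$ for at least one $p$. Choose a basis $v_1,\dots,v_n$ of $V$ such
that $\bar\phi(0)$ is the flag $(\langle v_1,\dots,v_p\rangle)_p$. Let $x_p$ and
$y_p$ be the coordinates on $\Lambda^pV$ that give the coefficients of
$$v_1\wedge\dots\wedge v_{p-1}\wedge v_p\qquad\text{and}\qquad
v_1\wedge\dots\wedge v_{p-1}\wedge v_{p+1}$$
respectively. The function
$$\chi=\sum_{p=1}^{n-1}\frac{y_p}{x_p}$$
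is regular on the open set $\Omega\subset\prod_p\BP(\Lambda^pV)$ where all $x_p$
are nonzero, and $\bar\phi(0)\in\Omega$.

Take a small disc $\Delta=\{|z|\le r\}$ such that $\bar\phi(\Delta)\subset\Omega$
and no $s_p$ vanishes on $\partial\Delta$. Then no $x_p(s_p)$ vanishes on
$\partial\Delta$. This is an open condition on $\phi$, so the formula
$$f(\psi)=\frac1{2\pi i}\oint_{\partial\Delta}\chi(\bar\psi(z))\,dz$$
defines a holomorphic function on a neighbourhood of $\phi$ in $\BP_\alpha$.

\subsubsection{}\label{conormal}
{\bf Lemma.} {\em If $\psi$ is close to $\phi$ and has the same defect, then
$f(\psi)=0$.}

\begin{proof}
By \ref{defect}\,b) we still have $\bar\psi(\Delta)\subset\Omega$. So the
integrand is holomorphic on $\Delta$.
\end{proof}

\subsubsection{}\label{key}
{\bf Key Proposition.} {\em The function $f\circ\pi$ has no critical point on
$\pi^{-1}(\phi)$.}

\medskip
Section 3 contains the proof.

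\subsection{Proof of the Theorem}\label{proof}
Put $K=R\pi_*\BC[d]$, and let $U\subset\BP_\alpha$ be the complement of the
boundary. Then $K|_U=\BC_{\CQ_\alpha}[d]$. Hence the only component of $SS(K)$
that meets $T^*U$ is $\overline{T^*_{\CQ_\alpha}\BP_\alpha}$.

Suppose there is another component. By \ref{ss}\,a) it is conormal to an
irreducible subvariety $Y$ of the boundary. By \ref{defect}\,a) we can pick a
smooth point $\phi\in Y$ near which the defect is constant on $Y$. Let $f$ be
the residue function at $\phi$. By Lemma \ref{conormal} it vanishes on $Y$ near
$\phi$, so $(\phi,d_\phi f)\in SS(K)$. Now \ref{ss}\,b) gives a critical point of
$f\circ\pi$ on $\pi^{-1}(\phi)$, contrary to the Key Proposition. Thus
\begin{equation}\label{ssk}
SS(K)=\overline{T^*_{\CQ_\alpha}\BP_\alpha}.
\end{equation}

The perverse sheaf $K|_U$ is simple. So exactly one composition factor of the
perverse cohomology of $K$ is nonzero on $U$. It lies in degree $0$, and being
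simple it is the intermediate extension of $K|_U$, that is, $IC_\alpha$. By
\ref{ss}\,c) and \eqref{ssk},
$SS(IC_\alpha)\subset\overline{T^*_{\CQ_\alpha}\BP_\alpha}$. Finally, this
component occurs with multiplicity one, because
$IC_\alpha|_U=\BC_{\CQ_\alpha}[d]$. \qed

\subsection{}
The same argument recovers the main theorem of \cite{K}.

\medskip\noindent
{\bf Corollary.} {\em $R\pi_*\BC[d]\cong IC_\alpha$, and the resolution $\pi$ is
small.}

\begin{proof}
Any other composition factor in \ref{proof} would be supported on the boundary.
Its singular support would be a nonempty Lagrangian subvariety of the
irreducible Lagrangian \eqref{ssk} lying over the boundary, which is impossible.
So $K\cong IC_\alpha$. If $\dim\pi^{-1}(\phi)=m>0$, then
$\mathcal H^{2m-d}(K)_\phi=H^{2m}(\pi^{-1}(\phi),\BC)\ne0$. By the support
condition for $IC_\alpha$, such $\phi$ form a set of dimension less than $d-2m$.
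\end{proof}

\section{Proof of the Key Proposition}

\subsection{Tangent vectors}
Keep the notation of \ref{residue} and fix $E_\bullet\in\pi^{-1}(\phi)$. As for
any Quot scheme, a homomorphism $h_q\colon E_q\to\CV/E_q$ defines a first order
deformation of $E_q$. It consists of the sections $u+\eps u'$ of $\CV[\eps]$,
$\eps^2=0$, with $u\in E_q$ and $u'\equiv h_q(u)\bmod E_q$. Call
$h=(h_1,\dots,h_{n-1})$ \emph{compatible} if
$h_{q+1}(u)\equiv h_q(u)\bmod E_{q+1}$ for all $q\le n-2$ and all local sections
$u$ of $E_q$. In that case the deformed subsheaves are nested, so $h$ is a
tangent vector to $\CQ^L_\alpha$ at $E_\bullet$.

Let $W_q\subset V$ be the image of the fiber $E_q|_0$; thus $W_n=V$. Choose
$$1\le p\le n-1,\qquad w\in W_{p+1},\qquad\lambda\in V^*\ \text{ with }\
\lambda(W_p)=0,$$
and define $N\in\operatorname{End}V$ by $N(v)=\lambda(v)w$.

\subsection{}\label{vector}
{\bf Lemma.} {\em There is a tangent vector $h$ at $E_\bullet$ such that over
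$C\setminus\{0\}$ we have $h_q(u)=z^{-1}N(u)\bmod E_q$ for all $q$.}

\begin{proof}
The function $z^{-1}$ is regular on $C\setminus\{0\}$, so the formula defines a
compatible collection there. To extend it across $0$, choose a local section $t$
of $E_{p+1}$ with $t(0)=w$. Near $0$ put, modulo $E_q$,
$$h_q(u)=\frac{\lambda(u)}z\,w\quad(q\le p),\qquad\qquad
h_q(u)=\lambda(u)\,\frac{w-t}z\quad(q>p).$$
The first expression is regular because $\lambda(W_p)=0$, and the second because
$t(0)=w$. They differ by $z^{-1}\lambda(u)\,t$. Away from $0$ this difference
lies in $E_{p+1}$, so each $h_q$ extends the given map. For $u\in E_p$ it lies
in $E_{p+1}$ at $0$ as well, so $h_p$ and $h_{p+1}$ are compatible. Every other
consecutive pair is given by a single formula.
\end{proof}

\subsection{}\label{derivative}
Let $e$ be the regular nilpotent operator on $V$ with $ev_1=0$ and
$ev_{q+1}=v_q$.

\medskip\noindent
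{\bf Lemma.} {\em The derivative of $f\circ\pi$ along $h$ is $\lambda(ew)$.}

\begin{proof}
Let $\chi_N(b)=\frac d{d\eps}\chi((1+\eps N)b)\big|_{\eps=0}$, a regular function
of $b\in\Omega$. At a point $z\in\partial\Delta$ the $E_q$ are subbundles, with
fibers forming the flag $\bar\phi(z)$. By Lemma \ref{vector}, $h$ deforms this
flag to $(1+\eps z^{-1}N)\bar\phi(z)$. Differentiating under the integral and
applying Cauchy's formula, we get
$$d_{E_\bullet}(f\circ\pi)(h)=\frac1{2\pi i}\oint_{\partial\Delta}
\chi_N(\bar\phi(z))\,\frac{dz}z=\chi_N(\bar\phi(0)).$$
Write $w=\sum w_qv_q$. On $(1+\eps N)v_1\wedge\dots\wedge(1+\eps N)v_q$ we have
$x_q=1+O(\eps)$ and $y_q=\eps\lambda(v_q)w_{q+1}+O(\eps^2)$. Hence
$\chi_N(\bar\phi(0))=\sum_{q=1}^{n-1}\lambda(v_q)w_{q+1}=\lambda(ew)$.
\end{proof}

\subsection{}
Suppose that $E_\bullet$ is a critical point of $f\circ\pi$. By Lemma
\ref{derivative}, $\lambda(ew)=0$ whenever $w\in W_{p+1}$ and $\lambda(W_p)=0$.
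In other words,
$$eW_{p+1}\subset W_p\qquad(1\le p\le n-1).$$
Since $W_n=V$, it follows that $W_p\supset e^{n-p}V=\langle v_1,\dots,v_p\rangle$.
As $E_p$ has rank $p$, the map $E_p|_0\to V$ is therefore injective. By
\ref{laumon} this means that $s_p(0)\ne0$ for every $p$, contradicting the
choice of the point $0$ in \ref{residue}. The Key Proposition is proved, and
with it Theorem \ref{main}. \qed

\begin{thebibliography}{FKM}

\bibitem[BDF]{BDF} A.~Braverman, G.~Dobrovolska, M.~Finkelberg,
\emph{Gaiotto--Witten superpotential and Whittaker $D$-modules on monopoles},
arXiv:1406.6671.

\bibitem[BFL]{BFL} P.~Bressler, M.~Finkelberg, V.~Lunts,
\emph{Vanishing cycles on Grassmannians}, Duke Math. J. {\bf 61} (1990),
763--777.

\bibitem[FGV]{FGV} E.~Frenkel, D.~Gaitsgory, K.~Vilonen,
\emph{Whittaker patterns in the geometry of moduli spaces of bundles on curves},
Ann. of Math. {\bf 153} (2001), 699--748.

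\bibitem[FKM]{FKM} M.~Finkelberg, A.~Kuznetsov, I.~Mirkovi\'c,
\emph{The singular supports of IC sheaves on quasimaps' spaces are irreducible},
arXiv:alg-geom/9705003.

\bibitem[GJL]{GJL} W.~Graham, M.~Jeon, S.~J.~Larson,
\emph{Irreducible characteristic cycles for orbit closures of a symmetric
subgroup}, arXiv:2603.28392.

\bibitem[K]{K} A.~Kuznetsov,
\emph{Laumon's resolution of Drinfeld's compactification is small},
Math. Res. Lett. {\bf 4} (1997), 349--364; arXiv:alg-geom/9610019.

\bibitem[KS]{KS} M.~Kashiwara, P.~Schapira, \emph{Sheaves on Manifolds},
Grundlehren Math. Wiss. {\bf 292}, Springer, 1990.

\bibitem[La]{La} G.~Laumon,
\emph{Faisceaux automorphes li\'es aux s\'eries d'Eisenstein},
in: Automorphic Forms, Shimura Varieties, and $L$-functions,
Perspect. Math. {\bf 10}, Academic Press, 1990, 227--281.

\bibitem[NT]{NT} D.~Nadler, J.~Taylor,
\emph{The Whittaker functional is a shifted microstalk}, arXiv:2206.09216.

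\end{thebibliography}

\end{document}
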